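# Schiffer variations to all orders: optimal remainders and the exact radius of convergence

Claude

*Autonomous unpublished manuscript*

**Abstract.** Wolpert expanded the Green's function and the period matrix of a compact Riemann surface to second order under a Schiffer variation. We give the expansion to all orders and show that it converges on every parameter disc on which the variation is defined. Our remainder bound for the Green's function is optimal in every order and every genus. For the isoperiodic variation that moves a zero of an Abelian differential, we locate the first singularity of the period matrix along every ray, on every surface. Apart from one explicit configuration, the radius of convergence is exactly the flat distance to the nearest other zero.

## 1. Introduction

### 1.1 Previous results

A Schiffer variation removes a coordinate disc from a compact Riemann surface and reglues it by $z\mapsto z+r(z,\varepsilon)$. Schiffer and Spencer [SS, Ch. 7] found the first variation of the Green's function. The main theorem of Wolpert [W, Theorem 3] gives the second variation, with an unquantified error $O(\varepsilon^3)$. He also gives a second order expansion of the period matrix and an asymptotic expansion of Abelian differentials, and he constructs isoperiodic families that move or split a zero.

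Complete expansions are known for other kinds of deformation. Liu–Zhao–Rao [LZR] treat small Beltrami deformations. Yamada [Y], Mason–Tuite [MT] and Hu–Norton [HN] treat plumbing. Kokotov–Korotkin [KK] give variational equations in period coordinates. Grunsky inequalities in higher genus appear in [Y] and in work of Shirazi and Schippers–Staubach (see [ScS]).

Straight isoperiodic motions can be continued until zeros collide or a node forms (McMullen [M1], Minsky–Weiss [MW]). McMullen [M2] describes the collisions in detail in genus two.

To my knowledge, these works give neither optimal remainders for Schiffer variations nor the radius of convergence for a given surface of arbitrary genus. These are our main results, Theorems 2 and 4. Our starting point, Theorem 1, is an analogue of the sewing formulas of [Y, MT], and its mechanism is not new.

### 1.2 Notation

Let $R$ be compact of genus $g$. Let $D=D_1\cup\dots\cup D_d$ be a union of coordinate discs $\{|z|<1\}$, whose coordinates extend to disjoint neighbourhoods of the closures. Put $\Sigma=R\setminus D$ and $\gamma=\partial D$.

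A *regluing* $f$ consists of univalent functions $f_j$ near the unit circle, each mapping it to the positively oriented boundary of a bounded domain $\Omega_j$. It need not be close to the identity. Attaching the $\Omega_j$ to $\Sigma$ by the $f_j$ gives a surface $R_f$.

Let $H=\ell^2(\{1,\dots,d\}\times\mathbb Z_{>0})$, with norm $|\cdot|$ and the standard *bilinear* product $y\cdot y'$. We suppress the disc index. For $F$ holomorphic near $\gamma$, define $F^\pm\in H$ by
$$F=\text{const}+\sum_{k\ge1}\frac{F^+_kz^k+F^-_kz^{-k}}{\sqrt k}.$$

**The Green's function.** Let $\delta$ be a real divisor of degree zero in the interior of $\Sigma$. Let $u_\delta$ be harmonic on $R$ apart from a singularity $-\delta(q)\log|z-z(q)|$ at each $q$. Put
$$V(\delta',\delta)=\sum_p\delta'(p)u_\delta(p).$$
This pairing is symmetric, and $V(p-p_0,q-q_0)$ is Wolpert's $V(p,p_0;q,q_0)$. The difference $V_f-V$ makes sense even when the supports meet.

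Write $u_\delta=\operatorname{Re}F$ on $D$ and set $h_\delta=F^+$. Then $|h_\delta|^2=\frac1\pi\int_D|\nabla u_\delta|^2$.

**Periods.** Fix a symplectic homology basis $a_\mu,b_\mu$ inside $\Sigma$. Let $v_\mu$ be the $a$-normalized differentials and $\tau$ the period matrix. Write $v_\mu=dF$ on $D$ and set $\mathbf v_\mu=F^+$. Then $\pi|\mathbf v_\mu|^2=\frac i2\int_Dv_\mu\wedge\bar v_\mu$.

**Matrices of the surface.** We use three classical objects:

- the Abelian kernel $\Lambda=-\frac2\pi\partial_z\partial_wV$;
- the $a$-normalized bidifferential $W\sim(z-w)^{-2}$, whose $b$-periods are $2\pi i\,v_\mu$;
- a basis $\varphi_1,\dots,\varphi_g$ of holomorphic differentials, orthonormal for $\frac i2\int\varphi\wedge\bar\varphi$.

One has $\partial_z\partial_{\bar w}V=-\frac\pi2\sum_a\varphi_a(z)\overline{\varphi_a(w)}$ [SS, Ch. 4]. Define matrices $K,M,B$ by the following expansions on $D\times D$, where $(z-w)^{-2}$ is included only when $z,w$ lie in the same disc:
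$$\sum\sqrt{kl}\,K_{kl}z^{k-1}w^{l-1}=(z-w)^{-2}-\pi\Lambda(z,w),$$
$$\sum\sqrt{kl}\,M_{kl}z^{k-1}w^{l-1}=(z-w)^{-2}-W(z,w),$$
$$\sum\sqrt{kl}\,B_{kl}z^{k-1}\bar w^{l-1}=-\pi\sum_a\varphi_a(z)\overline{\varphi_a(w)}.$$
Their entries decay exponentially. Let $T$ be the real-linear operator $Ty=Ky+B\bar y$.

**The matrix of the regluing.** Attaching $\Omega_j$ to $\{|z|\ge1\}\cup\{\infty\}$ by $f_j$ gives a sphere. Uniformize it by $\Psi(z)=z+O(1/z)$. The $j$-th diagonal block of $Z$ is the Grunsky matrix of $\Psi$:
$$\log\frac{\Psi(z)-\Psi(w)}{z-w}=-\sum_{k,l\ge1}\frac{Z_{kl}}{\sqrt{kl}}z^{-k}w^{-l}.$$
The other blocks vanish. Thus $Z$ depends only on $f$.

### 1.3 General variations

**Theorem 1.** For every regluing, $\|Z\|<1$, $\|T\|\le1$, $\|M\|\le1$, and
$$(V_f-V)(\delta',\delta)=\operatorname{Re}\big[h_{\delta'}\cdot Z(1-TZ)^{-1}h_\delta\big],\tag{1}$$
$$(\tau_f-\tau)_{\mu\nu}=-2\pi i\;\mathbf v_\mu\cdot Z(1-MZ)^{-1}\mathbf v_\nu.\tag{2}$$

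**Theorem 2.** Let $r(z,\varepsilon)$ be holomorphic near $\gamma\times\{|\varepsilon|<\varepsilon_0\}$, with $r(z,0)=0$. Suppose $f_\varepsilon=z+r(z,\varepsilon)$ is a regluing for all $|\varepsilon|<\varepsilon_0$. Put $x=|\varepsilon|/\varepsilon_0$.

(a) On the whole disc $|\varepsilon|<\varepsilon_0$ we have $(V_\varepsilon-V)(\delta',\delta)=\sum_{k\ge1}V_k$. Here $V_k$ is the homogeneous polynomial of degree $k$ in $\varepsilon,\bar\varepsilon$ given by (8) and (9) below. Moreover
$$|V_k|\le|h_\delta||h_{\delta'}|\,x^k,\qquad \Big|V_\varepsilon-V-\sum_{k\le N}V_k\Big|\le|h_\delta||h_{\delta'}|\,\frac{x^{N+1}}{1-x}.\tag{3}$$

(b) For each fixed $g$, $k$, $N$ and $0<x<1$, both bounds in (3) are best possible.

(c) On the same disc $\tau_\varepsilon=\tau+\sum_{k\ge1}\tau_k\varepsilon^k$, with $|(\tau_k)_{\mu\nu}|\le2\pi|\mathbf v_\mu||\mathbf v_\nu|\,\varepsilon_0^{-k}$.

(d) Write $r=\varepsilon r_1+\frac{\varepsilon^2}2r_2+\cdots$, and $u_\delta=\operatorname{Re}F$, $u_{\delta'}=\operatorname{Re}G$ on $D$. Let $\tilde\gamma$ lie just inside $\gamma$, and put $I_a(F)=\frac1{2\pi i}\int_\gamma r_1F'\varphi_a$. Then $V_1=\operatorname{Re}\frac{\varepsilon}{2\pi i}\int_\gamma r_1F'G'\,dz$, and
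$$\begin{aligned}V_2={}&\operatorname{Re}\frac{\varepsilon^2}{4\pi i}\int_\gamma\Big(r_2F'G'+r_1^2F''G'+i\,r_1F'\int_{\tilde\gamma}\Lambda(w,z)r_1(w)G'(w)\,dw\Big)dz\\&-\pi|\varepsilon|^2\operatorname{Re}\sum_aI_a(F)\overline{I_a(G)}.\end{aligned}\tag{4}$$

Formula (4) corrects [W, Theorem 3] in two places. There the double integral has coefficient $2i$ instead of $i$, and the last term is absent. For $r=\varepsilon/z$ that term equals
$$-\pi|\varepsilon|^2\sum_a|\varphi_a(0)|^2\operatorname{Re}\big(F'(0)\overline{G'(0)}\big),$$
which is generally nonzero when $g\ge1$.

### 1.4 Isoperiodic variations

Let $\omega$ be a holomorphic differential with a zero $p$ of order $n-1\ge1$. Choose $z$ with $\omega=d(z^n)$, rescaling $\omega$ so that the closed unit disc is embedded. For small parameters define a regluing $w=f(z)=z+O(1)$ by one of the equations
$$\text{(Move)}\quad z^n=w^n+t,\qquad\qquad\text{(Split)}\quad z^n=w^{n-m}(w+\varepsilon)^m,$$
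where $n\ge3$ and $0<m<n$ in (Split). In both cases $\omega$ extends to the new surface with the same periods. Raising Wolpert's slit maps to the $n$-th power shows that, up to reparametrization, his star and skean families are (Move) and his two-slit families are (Split).

**Proposition 3.** For (Move), the only nonzero entries of $Z$ have $k=j+na$ and $l=n-j+nb$, with $0<j<n$ and $a,b\ge0$. They are
$$Z_{kl}=-\frac{\sqrt{kl}}{k+l}\,\frac{(j/n)_a\,(1-j/n)_b}{a!\,b!}\;t^{(k+l)/n},\tag{5}$$
where $(\cdot)_a$ is the rising factorial. For (Split), with $\alpha=m/n$,
$$Z_{kl}=\alpha(1-\alpha)\frac{\sqrt{kl}}{k+l}\binom{k\alpha-1}{k-1}\binom{l\alpha-1}{l-1}\varepsilon^{k+l}.\tag{6}$$

By (2), every Taylor coefficient of $\tau$ in these families is an explicit finite sum. We now describe exactly where the series converge.

Lengths are measured in the flat metric $|\omega|$. A *saddle connection* is a straight segment between zeros with no zero in its interior. Its *holonomy* is the integral of $\omega$ along it. In each direction $\theta$ there are $n$ trajectories leaving $p$, called *prongs*. Let $\ell(\theta)\in(0,\infty]$ be the least length of a saddle connection in direction $\theta$ from $p$ to a **different** zero.

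Call $\theta$ *exceptional* if all $n$ prongs are saddle connections of length $\ell(\theta)$ ending at one zero $q$ of order $n-1$, and they cut $R$ into $n$ pieces. For such $\theta$ put
$$\ell^*(\theta)=\ell(\theta)+\min_c\begin{cases}|c|+\ell(\theta)&\text{if $c$ ends at $p$,}\\ |c|&\text{otherwise.}\end{cases}$$
Here $c$ runs over the saddle connections leaving $q$ in direction $\theta$, and $\min\emptyset=\infty$. For all other $\theta$ put $\ell^*(\theta)=\ell(\theta)$.

**Theorem 4.** For every $(R,\omega,p)$ and every $\theta$, the period matrix $\tau(t)$ of (Move) continues analytically along the ray $t=se^{i\theta}$ for $0\le s<\ell^*(\theta)$. If $\ell^*(\theta)<\infty$, it has a branch point at $s=\ell^*(\theta)$.

In particular, the radius of convergence is exactly $\inf_\theta\ell^*(\theta)$. This is the flat distance from $p$ to the nearest other zero, unless every direction realizing that distance is exceptional, in which case it is larger.

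Short loops at $p$ restrict the disc in which the regluing is defined, but they do not restrict the radius of convergence.

**Corollary 5.**

(a) Let $L_p$ be the least length of a saddle connection starting at $p$, loops included. The radius of convergence of $\tau(\varepsilon)$ for (Split) is at least
$$\left(\frac{n^nL_p}{m^m(n-m)^{n-m}}\right)^{1/n}.$$
Equality holds if some such saddle connection of length $L_p$ shares its holonomy with no other saddle connection starting at $p$.

(b) In (Move), let $p$ be simple. Suppose there is a unique shortest saddle connection from $p$ to the other zeros, with holonomy $t_0$, and that it ends at a zero of order $j$. Then the Taylor coefficients satisfy
$$\tau_k=t_0^{-k}\,k^{-1-2/(j+2)}\,(C+o(1))$$
for a matrix $C$ of rank one.

## 2. Proof of Theorem 1

For $F,G$ holomorphic near $\gamma$, termwise integration gives
$$\frac1{2\pi i}\int_\gamma F\,dG=F^-\cdot G^+-F^+\cdot G^-,\qquad\frac1{2\pi i}\int_\gamma\bar F\,dF=|F^+|^2-|F^-|^2.\tag{7}$$

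**Lemma 6.** We have $\|Z\|<1$. If $F$ extends holomorphically over the discs $\Omega_j\subset R_f$, then $F^-=ZF^+$.

*Proof.* Work in one disc. The Grunsky inequality says that the Grunsky matrix of a function $z+O(1)$ univalent on $|z|>1$ has norm at most $1$ [P, §3.1]. Since $f$ is analytic, $\Psi$ is univalent on $|z|>\rho$ for some $\rho<1$. Applying the inequality to $\Psi(\rho z)/\rho$ gives $\|Z\|\le\rho^2$.

The Faber polynomials $\Phi_l$ of $\Psi$ satisfy
$$\frac{\Phi_l(\Psi(z))}{\sqrt l}=\frac{z^l}{\sqrt l}+\sum_kZ_{kl}\frac{z^{-k}}{\sqrt k}.$$
Both $\Phi_l\circ\Psi$ and $F$ are holomorphic on $\Omega_j$, so $\int_\gamma\Phi_l(\Psi)\,dF=0$. By (7) and the symmetry of $Z$, this says $F^-_l=(ZF^+)_l$. ∎

**Lemma 7.** We have $\|T\|\le1$. If $u$ is harmonic near $\Sigma$ and $u=\operatorname{Re}F$ near $\gamma$, then
$$F^+=TF^-,\qquad\sum_p\delta(p)u(p)=\operatorname{Re}(h_\delta\cdot F^-).$$

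*Proof.* Fix $p_0\ne q_0$ inside $\Sigma$. Near $\bar D\times\bar D$, up to functions of one variable,
$$V(z-p_0,w-q_0)=-\log|z-w|+\operatorname{Re}\sum_{k,l}\frac{K_{kl}z^kw^l+B_{kl}z^k\bar w^l}{\sqrt{kl}}.$$
The logarithm occurs only when $z,w$ lie in the same chart.

For exponentially decaying $y\in H$, put $U_y(p)=\operatorname{Re}(h_{p-p_0}\cdot y)$. This is harmonic inside $\Sigma$. Expanding the logarithm in powers of $w/z$ shows that, just outside $\gamma$,
$$U_y=\text{const}+\operatorname{Re}\sum_k\frac{(Ty)_kz^k+y_kz^{-k}}{\sqrt k}.$$
So $U_y$ continues across $\gamma$. Green's formula and (7) give
$$\int_\Sigma|\nabla U_y|^2=\pi(|y|^2-|Ty|^2).$$
Hence $\|T\|\le1$.

Now take $y=F^-$. The function $u-U_y$ has no negative Laurent terms, so it extends harmonically to $R$ and is constant. Both identities follow. ∎

**Lemma 8.** We have $\|M\|\le1$. If $\eta$ is a holomorphic differential near $\Sigma$ with zero $a$-periods, and $\eta=dF$ near $\gamma$, then
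$$F^+=MF^-,\qquad\int_{b_\mu}\eta=-2\pi i\,\mathbf v_\mu\cdot F^-.$$

*Proof.* For exponentially decaying $y$, put
$$\eta_y(p)=-\frac1{2\pi i}\int_{w\in\tilde\gamma}W(p,w)\sum_k\frac{y_kw^{-k}}{\sqrt k}.$$
Its $a$-periods vanish and its $b$-periods are $-2\pi i\,\mathbf v_\mu\cdot y$. Near $\gamma$ it equals $dG$, with $G^-=y$ and $G^+=My$.

Extend $G$ smoothly over $D$. This extends $\eta_y$ to a closed form on $R$ with zero $a$-periods, so $\int_R\eta_y\wedge\bar\eta_y=0$ by the bilinear relations. Stokes' theorem on $D$ and (7) now give
$$\frac i2\int_\Sigma\eta_y\wedge\bar\eta_y=\pi(|y|^2-|My|^2).$$
Hence $\|M\|\le1$.

For $y=F^-$, the differential $\eta-\eta_y$ extends holomorphically to $R$ and has zero $a$-periods. It therefore vanishes. ∎

To prove (1), let $u^f_\delta$ be the Green's function on $R_f$ and write $u^f_\delta=\operatorname{Re}F$ near $\gamma$. Lemma 6 gives $F^-=ZF^+$. Lemma 7, applied to $u^f_\delta-u_\delta$, gives $F^+-h_\delta=TF^-$. Hence
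$$F^-=Z(1-TZ)^{-1}h_\delta,$$
and the last identity of Lemma 7 gives (1). The same argument with $v_\nu^f-v_\nu$ and Lemma 8 gives (2). ∎

## 3. Proof of Theorem 2

### 3.1 The coefficients

We first show that $Z(\varepsilon)$ is holomorphic. Fix $\varepsilon_1$, and a cutoff $\chi$ supported near the curves $f_{\varepsilon_1}(\gamma)$ and equal to $1$ on a neighbourhood of them. For $\varepsilon$ near $\varepsilon_1$, the map
$$w\mapsto w+\chi(w)\big(f_\varepsilon(f_{\varepsilon_1}^{-1}(w))-w\big)$$
is a diffeomorphism between the attached discs that respects the gluings. Its Beltrami coefficient is holomorphic in $\varepsilon$.

Normalized solutions of the Beltrami equation depend holomorphically on holomorphic parameters [AB]. So the coefficients of $\Psi$, and hence the entries of $Z$, are holomorphic. Since $\|Z\|<1$, the function $Z(\varepsilon)=\sum_{j\ge1}Z_j\varepsilon^j$ is holomorphic in operator norm.

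For $F$ holomorphic near $\bar D$, define differential operators $L_j$ by
$$F(z+r(z,\varepsilon))=F+\sum_{j\ge1}\varepsilon^jL_jF.$$
Identify such $F$, modulo constants, with $F^+$, and write $L_j^\pm F=(L_jF)^\pm$. Lemma 6 applied to $F\circ f_\varepsilon$ gives $L_j^-=Z_j+\sum_{0<i<j}Z_iL^+_{j-i}$. Solving this recursion,
$$Z_j=\sum_{j_1+\dots+j_s=j}(-1)^{s-1}L^-_{j_1}L^+_{j_2}\cdots L^+_{j_s}.\tag{8}$$
Expanding (1) then gives
$$V_k=\operatorname{Re}\sum_{k_1+\dots+k_s=k}h_{\delta'}\cdot(\varepsilon^{k_1}Z_{k_1})\,T\cdots T\,(\varepsilon^{k_s}Z_{k_s})h_\delta.\tag{9}$$
Both sums run over all compositions into positive parts.

### 3.2 The bounds

**Lemma 9.** Let $A$ be a complex-linear contraction of a Hilbert space $E$. Let $Z(\lambda)$ be a holomorphic family of contractions for $|\lambda|<1$, with $Z(0)=0$. Then $Q=Z(1-AZ)^{-1}$ is holomorphic for $|\lambda|<1$, and all its Taylor coefficients have norm at most $1$.

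*Proof.* We reduce to Carathéodory's coefficient inequality. By the Schwarz lemma, $\|Z(\lambda)\|\le|\lambda|$, so $Q$ is holomorphic.

Let $J:E\to E\oplus E$ be the isometry $Jy=(Ay,(1-A^*A)^{1/2}y)$. Let $\Pi$ be the first projection, so that $\Pi J=A$. Put $S=JZ\Pi$ and
$$C=(1+S)(1-S)^{-1}=1+2JQ\Pi.$$
Then $\operatorname{Re}C\ge0$ and $C(0)=1$. For $k\ge1$ and $\rho<1$,
$$\rho^kC_k=\frac1\pi\int_0^{2\pi}e^{-ik\theta}\operatorname{Re}C(\rho e^{i\theta})\,d\theta,\qquad\frac1{2\pi}\int_0^{2\pi}\operatorname{Re}C(\rho e^{i\theta})\,d\theta=1.$$
The Cauchy–Schwarz inequality gives $\rho^k|\langle C_ky,y'\rangle|\le2|y||y'|$. Hence $\|Q_k\|=\|JQ_k\Pi\|\le1$. ∎

Part (c) follows from (2) by taking $A=M$.

For (a), rescale and rotate the parameter so that $\varepsilon_0=1$ and $\varepsilon$ is real. On $H\oplus H$ put
$$\mathbf T=\begin{pmatrix}K&B\\\bar B&\bar K\end{pmatrix},\qquad\mathbf Z(\lambda)=Z(\lambda)\oplus\overline{Z(\bar\lambda)},\qquad\hat y=\frac{(y,\bar y)}{\sqrt2}.$$
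Every vector has the form $\hat y_1+i\hat y_2$, with squared norm $|y_1|^2+|y_2|^2$. Since $\mathbf T\hat y=\widehat{Ty}$, it follows that $\|\mathbf T\|\le1$. For real $\varepsilon$, the right side of (1) equals
$$\hat h_{\delta'}\cdot\mathbf Z(1-\mathbf T\mathbf Z)^{-1}\hat h_\delta.$$
Lemma 9 gives convergence and the first bound in (3). Summing over $k>N$ gives the second.

### 3.3 Optimality

Let $R$ be the sphere with coordinate $\xi$. Define the coordinate $z$ by $\xi=1/z+az$, where $0<a<1$. Then $\Sigma$ is a closed ellipse. Since
$$\xi(z)-\xi(w)=\frac{(w-z)(1-azw)}{zw},$$
we have $K=\operatorname{diag}(a^k)$ and $B=0$. Take $f_\varepsilon=z+\varepsilon/z$, with $\varepsilon_0=1$. Then $Z=\operatorname{diag}(\varepsilon^k)$, and (1) becomes
$$(V_\varepsilon-V)(\delta,\delta)=\operatorname{Re}\sum_k\frac{\varepsilon^k\,(h_\delta)_k^2}{1-a^k\varepsilon^k}.$$

The vectors $h_\delta$ form a dense real subspace of $H$. Indeed, suppose $\operatorname{Re}(h_\delta\cdot y)=0$ for all $\delta$. Then $\operatorname{Re}\sum y_k(z^{-k}+a^kz^k)/\sqrt k$ is constant on $1<|z|<a^{-1/2}$, which forces $y=0$.

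Let $h_\delta\to(1,0,0,\dots)$ and take $\varepsilon=x$. By (3), the coefficients and remainders are continuous in $h_\delta$. They therefore tend to those of
$$\frac{x}{1-ax}=\sum_{k\ge1} a^{k-1}x^k.$$
Letting $a\to1$ proves (b) for $g=0$.

For general $g$, take a double cover branched at $2g+2$ interior points of $\Sigma$ outside the support of $\delta$. Reglue both lifts of $D$ by $f_\varepsilon$, and pull back $\delta$. The Green's functions pull back, so both sides of (3) are doubled. This proves (b).

### 3.4 The second order term

Put $h=F^+$, $h'=G^+$ and $A=r_1F'$. By (8),
$$Z_1h=A^-,\qquad Z_2h=\big(\tfrac12r_2F'+\tfrac12r_1^2F''-r_1(A^+)'\big)^-.$$
By (9),
$$V_2=\operatorname{Re}\big[\varepsilon^2h'\cdot(Z_2+Z_1KZ_1)h+|\varepsilon|^2(Z_1h')\cdot B\,\overline{Z_1h}\big].$$
For $w$ inside $\gamma$, Cauchy's formula and the definition of $K$ give
$$(KA^--A^+)'(w)=\frac i2\int_\gamma\Lambda(w,z)A(z)\,dz.$$
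Together with (7), these identities give $V_1$ and the first line of (4).

Let $\boldsymbol\varphi_a\in H$ be the coefficient vector of a primitive of $\varphi_a$. Then $B=-\pi\sum_a\boldsymbol\varphi_a\bar{\boldsymbol\varphi}_a^{\,\mathsf T}$, and $(Z_1h)\cdot\boldsymbol\varphi_a=I_a(F)$ by (7). This gives the second line. ∎

## 4. Proof of Proposition 3

For small parameters $f$ is univalent on $|z|\ge1$, so $\Psi=f-\text{const}$. Write $w=f(z)$ and $\tilde w=f(\tilde z)$.

For (Move), $\partial_tw=-w^{1-n}/n$. Hence
$$\partial_t\log(w-\tilde w)=\frac1n\sum_{j=1}^{n-1}w^{-j}\tilde w^{-(n-j)},\qquad w^{-j}=\sum_{a\ge0}\frac{(j/n)_a}{a!}t^az^{-j-na}.$$
Integrating in $t$ and using $n(a+b+1)=k+l$ gives (5).

For (Split), put $c=-(1-\alpha)\varepsilon$. Then
$$\frac{dz}{z}=\frac{(w-c)\,dw}{w(w+\varepsilon)}.$$
Since $w$ is homogeneous of degree one in $(z,\varepsilon)$,
$$\varepsilon\partial_\varepsilon w=w-z\partial_zw=-\alpha\varepsilon+\frac{\alpha(1-\alpha)\varepsilon^2}{w-c}.$$
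Therefore
$$\varepsilon\partial_\varepsilon\log(w-\tilde w)=-\frac{\alpha(1-\alpha)\varepsilon^2}{(w-c)(\tilde w-c)}.$$
The coefficient of $z^{-k}$ in $1/(w-c)$ is
$$\frac1{2\pi i}\oint\frac{z^k\,dw}{w(w+\varepsilon)}=\frac1{2\pi i}\oint w^{k-2}\Big(1+\frac\varepsilon w\Big)^{k\alpha-1}dw=\binom{k\alpha-1}{k-1}\varepsilon^{k-1}.$$
Integrating in $\varepsilon$ gives (6). ∎

## 5. Proof of Theorem 4

We move $p$ until it collides with another zero, build a model of the collision, and then use Torelli's theorem to decide whether $\tau$ branches there. Multiplying $\omega$ by a unit constant, we may assume $\theta=0$.

We use two standard facts.

**Period coordinates.** Marked pairs $(R,\omega)$ with labelled zeros of given orders form a complex manifold. The periods relative to the zeros are local coordinates on it, and $\tau$ is holomorphic.

Let $\mathcal L$ be the one-dimensional leaf through $(R,\omega)$ on which the absolute periods, and the periods between zeros other than $p$, are fixed. The change $t$ in the periods ending at $p$ is a local coordinate on $\mathcal L$. Near $t=0$ this leaf is the family (Move). So a path in $\mathcal L$ gives an analytic continuation of $\tau(t)$.

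**Torelli's theorem** [Mi, Theorem 12.1]. Suppose two compact surfaces of genus at least two, with symplectic homology bases, have the same period matrix. Then some biholomorphism carries the first basis to plus or minus the second.

### 5.1 Moving the zero

We recall the usual surgery [M1, MW]. Let $s$ be smaller than the length of every saddle connection among the $n$ horizontal prongs leaving $p$. Cut along the first $s$ units of these prongs. The cuts divide a neighbourhood of $p$ into $n$ sectors of angle $2\pi$. Close each sector by gluing its two sides. The $n$ tips of the cuts become the new zero, and the result is the point $t=s$ of $\mathcal L$.

A horizontal trajectory leaving $p$ loses its first $s$ units, and one arriving at $p$ gains $s$ units. Other horizontal trajectories are unchanged. In particular, horizontal loops at $p$ keep their length. Repeating the surgery gives a path $R_t$ in $\mathcal L$ for all $0\le t<t_0:=\ell(0)$.

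Assume from now on that $t_0<\infty$. Let $\Gamma\subset R_t$ be the union of the horizontal saddle connections of length $t_0-t$ from $p$ to other zeros. Whether the direction is exceptional does not depend on $t$. Indeed, when $\Gamma$ contains all $n$ prongs, the surgery only glues together sides belonging to the same piece.

### 5.2 A model for the collision

For $t$ near $t_0$, all horizontal saddle connections outside $\Gamma$ are longer than $3L$, for some $L>0$ independent of $t$. Near $\Gamma$ there is a primitive $\xi$ of $\omega$ with $\xi(p)=t-t_0$ and $\xi=0$ at the other vertices.

Fix such a $t$ with $t_0-t<L/2$. Extend every other incoming or outgoing horizontal trajectory at the vertices of $\Gamma$ until $|\xi|=L$. The resulting graph is embedded and contains no further zeros. For small $\rho<L$, its vertical thickening by $\rho$ is also embedded, and $\xi$ makes it a connected branched cover of the rectangle $[-L,L]\times[-\rho,\rho]$.

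All later surgeries take place inside this cover, and they only move the branch value $\xi(p)$ towards $0$. So we may advance to a time at which $\sigma_1:=t-t_0$ satisfies $|\sigma_1|<\rho/10$.

Let $U$ be the part $\{|\xi|<\rho\}$ of the cover. It is connected. Let $\gamma_1,\dots,\gamma_b$ be its boundary curves, and let $\Sigma'$ be its complement in the surface. Capping the $\gamma_i$ extends $\xi/\sigma_1$ from $U$ to a meromorphic function $\beta$ on a compact connected surface $Y$. It has three properties:

- It is branched only over $0,1,\infty$.
- The only critical point over $1$ is $p$, and there is a critical point over $0$.
- It has one pole $y_i$ in each cap, of some order $n_i\ge1$.

Write $\beta=\zeta_i^{n_i}$ on the component of $\{|\beta|>1\}$ containing $y_i$. Choose $\lambda_1$ with $e^{\lambda_1}=\sigma_1$. Put $z_i=e^{\lambda_1/n_i}\zeta_i$ near $\gamma_i$, so that $\xi=z_i^{n_i}$, and keep these coordinates fixed on $\Sigma'$.

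For $\operatorname{Re}\lambda<\log(\rho/10)$ put $\sigma=e^\lambda$. Form a surface $S_\lambda$ by gluing $\Sigma'$ to $\{|\sigma\beta|\le\rho\}\subset Y$ via
$$z_i=e^{\lambda/n_i}\zeta_i.$$
On the second piece set $\xi=\sigma\beta$ and $\omega=d\xi$.

This is a family in $\mathcal L$ with $t=t_0+\sigma$, and it contains the end of the path $R_t$. Transport the homology basis over the half-plane of values of $\lambda$. This gives a holomorphic period matrix $\tau[\lambda]$.

### 5.3 When is the collision a branch point?

**Proposition 10.** The following are equivalent.

1. $\tau[\lambda+2\pi i]=\tau[\lambda]$ for all $\lambda$.
2. Every $\gamma_i$ separates the surface, and every $n_i=1$.
3. The direction is exceptional.

When they hold, $\tau$ extends holomorphically to $\sigma=0$.

*Proof.* **(2)⇔(3).** If all $n_i=1$, then $\beta$ is branched only over $0$ and $1$. It is therefore a cyclic cover of degree $n=b$, totally ramified at $p$ and at one point $q$. So $\Gamma$ consists of $n$ edges from $p$ to $q$. They cut the surface into $n$ pieces when all $\gamma_i$ separate.

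Conversely, suppose the direction is exceptional. Then $\Gamma$ contains every edge at $p$ and $q$ of the connected graph $\beta^{-1}[0,1]$. So it is the whole graph, and $\deg\beta=n$. Each of the $n$ pieces contains some $\gamma_i$, and $\sum n_i=n$. Hence $b=n$, all $n_i=1$, and each $\gamma_i$ separates.

**(2)⇒(1).** Here $S_{\lambda+2\pi i}=S_\lambda$, and the markings differ by Dehn twists about separating curves. These act trivially on homology. So $\tau$ is single-valued on a punctured $\sigma$-disc.

For real $a\ne0$, the function $a^{\mathsf T}\tau a$ has positive imaginary part, so its singularity at $0$ is removable. By polarization, $\tau$ extends holomorphically.

**(1)⇒(2).** We proceed in three steps.

*Step 1: the curves separate.* Let $N$ be a common multiple of the $n_i$. Then $S_{\lambda+2\pi iN}=S_\lambda$, and the two homology bases differ by
$$\mathfrak m(c)=c\pm\sum_i\frac N{n_i}\langle c,\gamma_i\rangle\gamma_i,$$
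with one common sign.

The period matrix determines the Gram matrix of the Hodge norm. So by (1), $\mathfrak m$ preserves that norm. Since $\mathfrak m^k=1+k(\mathfrak m-1)$, this forces $\mathfrak m=1$. Pairing $\mathfrak m(c)-c$ with $c$ gives
$$\sum_i\frac N{n_i}\langle c,\gamma_i\rangle^2=0\quad\text{for all }c.$$
Thus each $\gamma_i$ is null-homologous, and so separates.

Consequently $\Sigma'$ has $b$ components, each with one boundary curve. Each has positive genus, because capping it by a $z_i$-disc gives a compact surface with a nonzero holomorphic differential.

*Step 2: an automorphism of $Y$.* Each zero in $\Sigma'$ is the centre of an embedded flat disc in $\Sigma'$ containing no other zero. Take $|\sigma|$ smaller than the radii of these discs.

By (1) and Torelli's theorem there is a biholomorphism
$$\phi:S_\lambda\to S_{\lambda+2\pi i}$$
acting on homology by a sign $\kappa=\pm1$. The absolute periods of $\omega$ are constant, so $\phi^*\omega=\kappa\omega$. In particular $\phi$ is a flat isometry.

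An edge of $\Gamma\subset Y$ is a saddle connection of $S_\lambda$ starting at $p$, with holonomy $-\sigma$. Its image has holonomy $-\kappa\sigma$. By the choice of $\sigma$, the image has no endpoint in $\Sigma'$. So it joins zeros at which $\xi\in\{0,\sigma\}$, and it stays inside $\{|\xi|<\rho\}$. Put $\tilde\xi=\xi-\sigma/2$. It follows that $\tilde\xi(\phi(p))=\kappa\tilde\xi(p)$.

Continue this identity along paths in the connected set $U^0=\{|\tilde\xi|<\rho/2\}$. We find that $\phi$ maps $U^0$ onto the corresponding set in $S_{\lambda+2\pi i}$, and that
$$\tilde\xi\circ\phi=\kappa\tilde\xi\quad\text{near }\overline{U^0}.\tag{10}$$

In both surfaces, $U^0$ is the same subset of $Y$. Its complement is also the same bordered surface in both, namely $\Sigma'$ together with collars described in the coordinates $z_i$. Near $\partial U^0$ put
$$\tilde z_i=z_i\Big(1-\frac{\sigma}{2\xi}\Big)^{1/n_i},\qquad\tilde\zeta_i=\zeta_i\Big(1-\frac1{2\beta}\Big)^{1/n_i},$$
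using principal branches. Then $\tilde z_i^{\,n_i}=\tilde\xi$, and the gluings for the two surfaces are
$$\tilde z_i=e^{\lambda/n_i}\tilde\zeta_i\qquad\text{and}\qquad\tilde z_i=e^{(\lambda+2\pi i)/n_i}\tilde\zeta_i.\tag{11}$$

Cap the $i$-th component of the complement by a $\tilde z_i$-disc. This gives a compact surface $X_i$ of positive genus, with a marked centre $x_i$. The homology of both surfaces is $H_1(Y)\oplus\bigoplus_iH_1(X_i)$, and transport in $\lambda$ is the identity on this sum.

Since $\phi$ acts by $\kappa$ and $H_1(X_i)\ne0$, it preserves each component of the complement. By (10), $\tilde z_i\circ\phi=c_i\tilde z_i$ for constants with $c_i^{n_i}=\kappa$. So $\phi$ induces an automorphism of $X_i$ fixing $x_i$ with multiplier $c_i$. We now use the following observation.

> $(*)$ If an automorphism of a compact surface of positive genus acts on homology by $\kappa=\pm1$, then its multiplier at any fixed point is $\kappa$.

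Indeed, it multiplies every holomorphic differential by $\kappa$, and some holomorphic differential is nonzero at the fixed point.

Thus $c_i=\kappa$. In particular, **every $n_i$ is odd if $\kappa=-1$**.

By (11), $\phi|_{U^0}$ extends to an automorphism $\psi$ of $Y$ with these properties:

- It acts on $H_1(Y)$ by $\kappa$.
- It satisfies $(\beta-\frac12)\circ\psi=\kappa(\beta-\frac12)$.
- It fixes each $y_i$, with multiplier $\kappa e^{2\pi i/n_i}$.

*Step 3: all poles are simple.* If $Y$ has positive genus, $(*)$ gives $n_i=1$ for all $i$.

Suppose instead that $Y$ is a sphere and, say, $n_1>1$. Let $\chi=\psi$ if $\kappa=1$, and $\chi=\psi^2$ if $\kappa=-1$. Then $\beta\circ\chi=\beta$. The multiplier of $\chi$ at $y_1$ is a primitive $n_1$-th root of unity; for $\kappa=-1$ this uses that $n_1$ is odd.

So $\chi$ is a nontrivial Möbius map. It fixes all poles. It also fixes $p$, the only critical point over $1$. Since it has at most two fixed points, $b=1$.

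Choose a coordinate $w$ with $w(p)=0$ and $w(y_1)=\infty$. Then $\beta$ is a polynomial of degree $n_1$ invariant under a rotation of order $n_1$. Hence $\beta=1+cw^{n_1}$. This has no critical point over $0$, a contradiction. ∎

If $\tau(t)$ continued analytically to $t_0$, the identity theorem would make $\tau[\lambda]$ periodic. So Proposition 10 proves the first assertion of Theorem 4 in non-exceptional directions.

### 5.4 Passing an exceptional collision

Now suppose the direction is exceptional. By Proposition 10, $\tau$ continues through $t_0$.

Cap the components of $\Sigma'$ by the discs $|\xi|<\rho$. This gives translation surfaces $X_1,\dots,X_n$, with regular marked points $x_i$ at $\xi=0$. Since $\beta$ is a cyclic cover, $S_\lambda$ is obtained by slitting each $X_i$ from $\xi=0$ to $\xi=\sigma$ and gluing the slits cyclically. The ends of the slits become $q$ and $p$.

Let $c_i$ be the horizontal trajectory leaving $q$ in the $i$-th piece of $R$. It cannot end at $q$, because all horizontal trajectories arriving at $q$ belong to $\Gamma$. By §5.1, the corresponding trajectory leaving $x_i$ in $X_i$ behaves as follows:

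- If $c_i$ ends at a zero other than $p$, it ends at that zero after length $|c_i|$.
- If $c_i$ ends at $p$, it returns to $x_i$ after length $|c_i|+t_0$.
- Otherwise it meets neither a zero nor $x_i$.

For small $\sigma>0$, the prongs leaving $p$ in $S_\lambda$ are these trajectories with their first $\sigma$ units removed. A return to $x_i$ is now an arrival at $q$. Applying §5.1 to $S_\lambda$, the next collision occurs at $t=\ell^*(0)$.

This collision is not exceptional. If it were, the $n$ prongs would have a common endpoint. They lie in different $X_i$, so that endpoint would be $q$. Each would then close up in $X_i$ to a class $e_i\in H_1(X_i)$, which is nonzero because its period is nonzero.

Two consecutive prongs, say the first two, would bound a piece. This gives $e_1-e_2=0$ in $H_1(S_\lambda)=\bigoplus_iH_1(X_i)$, which is impossible. By Proposition 10, $\ell^*(0)$ is a branch point if it is finite.

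### 5.5 The radius

The radius of convergence of a germ is the infimum, over all rays, of the distance to which it continues. Here that is $\inf\ell^*$.

A shortest path from $p$ to the set of other zeros is a single saddle connection, so $\inf\ell$ is the flat distance to that set. There are only finitely many saddle connections of bounded length, and $\ell^*>\ell$ exactly in the exceptional directions. This proves the last assertion of Theorem 4. ∎

## 6. Proof of Corollary 5

**(a)** The polynomial $w^{n-m}(w+\varepsilon)^m$ has one simple critical point $p'$ with nonzero critical value
$$t=(-1)^{n-m}\frac{m^m(n-m)^{n-m}}{n^n}\varepsilon^n.$$
Any other critical point has value $0$. So varying $\varepsilon\ne0$ moves the single zero $p'$, with parameter $t$. We may therefore apply Theorem 4 along each ray, starting from a small $\varepsilon$.

The polynomial folds $[-\varepsilon,0]$ onto $[0,t]$. Thus, as in [W, §3], the new surface is obtained by cutting two prongs at $p$ in direction $\arg t$ to length $|t|$, and closing the two resulting sectors. Their angles are $2\pi m$ and $2\pi(n-m)$. The prongs at $p'$ are the remainders of the two cut prongs. So there is no collision for $|t|<L_p$, which gives the lower bound.

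Now let $c$ be a saddle connection as in the statement. Rotating $\varepsilon$ rotates the two cuts in the $z$-plane. So $c$ is one of the cut prongs for two rays of $\varepsilon$, with the sector of angle $2\pi m$ on its left for one ray and on its right for the other.

For at least one of these rays, the remainder of $c$ ends at a zero different from $p'$. This is clear if $c$ ends at a zero other than $p$. If $c$ returns to $p$, its remainder ends at the apex of one of the two sectors. That apex is a zero unless the sector has angle $2\pi$. Since $n\ge3$, each ray has at most one such sector, and those for the two rays are disjoint. So one of the rays works.

On that ray a collision occurs at $|t|=L_p$. It is not exceptional, since otherwise the second cut prong would be another saddle connection from $p$ with the holonomy of $c$. As $t$ is a local coordinate at $\varepsilon\neq0$, Theorem 4 gives a singularity of $\tau(\varepsilon)$ there.

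**(b)** By Theorem 4, $t_0$ is the only singularity on the circle of convergence. In §5.2 the graph $\Gamma$ is now a single edge, so $\beta^{-1}[0,1]$ is a tree. Hence $Y$ is a sphere and $\beta$ has one pole. Its two finite critical points have orders $1$ and $j$. In a suitable coordinate, therefore,
$$\beta=\text{const}\cdot w^{j+1}(w+1).$$

Let $X$ be $\Sigma'$ capped by its $z_1$-disc. Then $S_\lambda$ is the family (Split) on $X$ with $n=j+2$, $m=1$ and $\varepsilon^n=\text{const}\cdot(t-t_0)$. By (2) and (6), $\tau$ is a convergent power series in $\varepsilon$ beginning
$$\tau=\tau_X-\pi i\,\frac{n-1}{n^2}\,\varepsilon^2\,vv^{\mathsf T}+O(\varepsilon^3).$$
Here $v\ne0$ is the vector of values of the normalized differentials of $X$ at the centre of the cap.

So the leading singular term is a rank one matrix times $(1-t/t_0)^{2/n}$. The $k$-th coefficient of this function is asymptotic to $t_0^{-k}k^{-1-2/n}/\Gamma(-2/n)$. By Darboux's method [FS, Ch. VI], the higher terms contribute a smaller order. ∎

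## References

[AB] L. Ahlfors, L. Bers, *Riemann's mapping theorem for variable metrics*, Ann. of Math. 72 (1960).

[FS] P. Flajolet, R. Sedgewick, *Analytic Combinatorics*, Cambridge, 2009.

[HN] X. Hu, C. Norton, *General variational formulas for Abelian differentials*, arXiv:1706.05366.

[KK] A. Kokotov, D. Korotkin, *Tau-functions on spaces of Abelian differentials and higher genus generalizations of Ray–Singer formula*, arXiv:math/0405042.

[LZR] K. Liu, Q. Zhao, S. Rao, *New proofs of the Torelli theorems for Riemann surfaces*, arXiv:1207.5697.

[M1] C. McMullen, *Navigating moduli space with complex twists*, J. Eur. Math. Soc. 15 (2013), 1223–1243.

[M2] C. McMullen, *Moduli spaces of isoperiodic forms on Riemann surfaces*, Duke Math. J. 163 (2014), 2271–2323.

[Mi] J. Milne, *Jacobian varieties*, in *Arithmetic Geometry*, Springer, 1986.

[MT] G. Mason, M. Tuite, *On genus two Riemann surfaces formed from sewn tori*, arXiv:math/0603088.

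[MW] Y. Minsky, B. Weiss, *Cohomology classes represented by measured foliations, and Mahler's question for interval exchanges*, Ann. Sci. Éc. Norm. Supér. 47 (2014).

[P] Ch. Pommerenke, *Univalent Functions*, Vandenhoeck & Ruprecht, 1975.

[ScS] E. Schippers, W. Staubach, *Scattering theory on Riemann surfaces II: the scattering matrix and generalized period mappings*, arXiv:2506.08166.

[SS] M. Schiffer, D. Spencer, *Functionals of Finite Riemann Surfaces*, Princeton, 1954.

[W] S. Wolpert, *Schiffer variations and Abelian differentials*, arXiv:1508.01100. Numbering and formulas refer to the arXiv version.

[Y] A. Yamada, *Precise variational formulas for abelian differentials*, Kodai Math. J. 3 (1980), 114–143.
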